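\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\oE}{\overline E^1}
\newcommand{\EE}{\mathcal E}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}{\mathbb C}
\newcommand{\nq}{\mathbb Q}
\newcommand{\nr}{\mathbb R}
\newcommand{\nz}{\mathbb Z}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Braces and little disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deligne's Conjecture. Each composite of cup
products and braces determines an open set of configurations of little
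disks. The singular chains on these sets form an operad, and two
elementary arguments show that its projections to the chains on the little
disks operad and to the brace operad are quasi-isomorphisms over the
integers. In characteristic zero we also prove the two further properties
in Voronov's version of the conjecture: the operad acting on the Hochschild
complex is formal, and it can be chosen to have the $B_\infty$-operad as a
quotient. In fact, the $B_\infty$-operad is itself quasi-isomorphic to the
Gerstenhaber operad, which answers a question of Voronov.
\end{abstract}

\maketitle

The main result of A.~Voronov's paper \cite{v} says that the Hochschild
complex of an associative algebra carries a natural action of an operad
which comes from configurations in the plane, is quasi-isomorphic to the
Gerstenhaber operad, and acts through a surjection onto the
$B_\infty$-operad. Our aim is to obtain such an action by comparing
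operations on cochains with configurations of disks directly.

The problem arose from two theorems. A \emph{Gerstenhaber algebra}, or
\emph{G-algebra}, is a graded commutative algebra with a Lie bracket of
cohomological degree $-1$ that is a derivation in each argument. For
$n\ge2$, let $D(n)\subset\nr^{3n}$ be the space of $n$ labeled, pairwise
disjoint closed disks in the open unit disk, and let $D(1)$ consist of the
unit disk alone. Inserting a rescaled configuration $c'$ into the disk $a$
of a configuration $c$ gives the composition $c\circ_a c'$ of the
\emph{little disks operad} $D$.

\begin{thm}[F.~Cohen \cite{cohen}]\label{cohen}
In characteristic zero, $e_2:=H_\bullet(D)$ is the operad of G-algebras.
In particular, it is generated by $e_2(2)$.
\end{thm}

\begin{thm}[M.~Gerstenhaber \cite{gerst}]
The cup product and the commutator of the insertion operation make the
Hochschild cohomology of an associative algebra a G-algebra.
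\end{thm}

\begin{conj}[Deligne's Conjecture]
This action of $e_2$ is induced by a natural action, on Hochschild
cochains, of a DG operad quasi-isomorphic to the singular chain operad
$C_\bullet(D)$.
\end{conj}

Many proofs are known. The following are the closest to ours.

\begin{itemize}
\item
Gerstenhaber and Voronov \cite{gv} and Getzler and Jones \cite{gj} found
the identities between the cup product and the braces. Voronov \cite{v},
correcting \cite{gj}, related them to strata of the compactified
configuration spaces. For formality he used a morphism $B_\infty\to e_2$,
which Tamarkin \cite{t1} had derived from Etingof--Kazhdan quantization.

\item
McClure and Smith \cite{ms1} realized the brace operad by cell complexes
and applied Fiedorowicz's recognition principle. Kontsevich and Soibelman
\cite{ks} mapped a free resolution of an operad of trees to chains on the
compactified configuration spaces, using contractible closed subsets
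attached to trees.

\item
The shortest earlier proof that we know is the second one of McClure and
Smith \cite{ms2}; see also Berger and Fresse \cite{bf}. It encodes
operations by words and compares them with little cubes by way of homotopy
colimits over Berger's operad of complete graphs \cite{berger}. A full
proof that the latter models little cubes is a substantial task in itself;
see Beuckelmann and Moerdijk \cite{bm}.

\item
To pass from $C_\bullet(D)$ to $e_2$ one needs the formality of $D$. It
has been proved with Drinfeld associators \cite{t2,petersen}, with graph
integrals \cite{kon}, and with logarithmic geometry \cite{dpp}.
\end{itemize}

In this paper we attach to each word $u$ an open set $U_u\subset D(n)$ and
put
\[
E(n)=\bigoplus_u u\otimes C_\bullet(U_u).
\]
This is an operad with obvious projections to the brace operad and to
$C_\bullet(D)$. The first is a quasi-isomorphism by convexity. The second
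is one because the positions open to the topmost disk in a word form an
interval. That is the whole proof of the conjecture, over any commutative
ring (Sections~\ref{s:br} and \ref{s:E}). It needs no compactification,
resolution, recognition principle, operad of posets, or homotopy colimit.
Its deepest topological ingredient is the theorem on small simplices.

The next two sections prove the additional properties in Voronov's
version. In Section~\ref{s:formal} we get formality from a second operad of
chains with coefficients, this time in solutions of the
Knizhnik--Zamolodchikov equation. No associator has to be constructed, and
the asphericity of $D(n)$ is not used. In Section~\ref{s:B} we show that
$B_\infty$ is quasi-isomorphic to the brace operad. This answers
\cite[Question~2.3]{v}; the homology of $B_\infty$ is still described as
unknown in \cite[Section~3]{bs}. Corollary~\ref{final} collects the
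results. Its operad has the properties claimed in \cite{v} for the operad
$\oE$, but it is a different model; see Remark~\ref{model}.

\begin{rem}
Several ideas are borrowed. Words, and induction by erasing a letter, come
from \cite{ms2}. The sets $U_u$ are open relatives of the sets in
\cite{berger} and \cite[Section~7.4]{ks}. Operads of compatible pairs with
two projections appear in \cite{hepworth,bm}. What is new in
Section~\ref{s:E} is the operad $E$ and the pointwise
Proposition~\ref{acyclic}, which make an intermediate combinatorial model
unnecessary. Section~\ref{s:formal} uses the algebras of Tamarkin's proof
\cite{t2}, the asymptotics of Drinfeld \cite{drinfeld}, and Deligne's
regularization at tangential base points \cite{deligne}, which also
underlies \cite{dpp}. Section~\ref{s:B} was suggested by Loday and Ronco's
description of free $B_\infty$-algebras without differential \cite{lr};
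see \cite{grt} for a differential version of their structure theorem.
\end{rem}

Our \emph{conventions} are as follows. The ground ring $k$ is any
commutative ring in Sections~\ref{s:br} and \ref{s:E}, and a field of
characteristic zero afterwards. Operads are graded homologically and have
no operations of arity zero. Two DG operads are \emph{quasi-isomorphic} if
a chain of quasi-isomorphisms of operads connects them. We write
$C_\bullet$ for normalized singular chains, composed by the shuffle
product, and $\eps$ for every augmentation. When convenient, inputs are
labeled by an arbitrary finite set.

\section{The brace operad}\label{s:br}

\subsection{Operations on the Hochschild complex}

Let $A$ be an associative algebra and $C^m(A,A)=\Hom(A^{\otimes m},A)$ its
Hochschild complex. The cup product $f\cdot g$ makes $C^\bullet(A,A)$ a DG
associative algebra. The \emph{brace} $f\{g_1,\dots,g_p\}$ is the signed
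sum of all ways to substitute $g_1,\dots,g_p$, in this order, into distinct
arguments of $f$; for $p=0$ it is $f$. Write $\del$ for the commutator of
an operation with the Hochschild differential. Expanding the definitions
gives the standard identities \cite{gv,gj}
\begin{gather}
f\{g_1,\dots,g_p\}\{h_1,\dots,h_q\}
=\sum\pm f\{h_1,\dots,g_1\{\dots\},\dots,g_p\{\dots\},\dots,h_q\},
\label{i1}\\
(f\cdot g)\{h_1,\dots,h_q\}
=\sum_{s=0}^q\pm f\{h_1,\dots,h_s\}\cdot g\{h_{s+1},\dots,h_q\},
\label{i2}
\end{gather}
where the sum in \eqref{i1} runs over all distributions of the $h$'s that
keep their order, and, for $p\ge1$,
\begin{multline}\label{i3}
\del\bigl(f\{g_1,\dots,g_p\}\bigr)=\pm g_1\cdot f\{g_2,\dots,g_p\}\\
+\sum_{s=1}^{p-1}\pm f\{g_1,\dots,g_s\cdot g_{s+1},\dots,g_p\}
\pm f\{g_1,\dots,g_{p-1}\}\cdot g_p .
\end{multline}
Only one sign will matter: for $p=1$ the right-hand side of \eqref{i3} is
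plus or minus the graded commutator of the cup product.

\begin{df}
The \emph{brace operad} $\Br$ is the DG operad generated by the cup product
and the braces, two operations being identified if they agree on every
Hochschild complex.
\end{df}

\subsection{Words}

A \emph{subword} of a sequence is a subsequence, not necessarily
consecutive. Whenever we speak of a subword $ij$, $iji$, or $ijij$, we
assume $i\ne j$. A \emph{word} of arity $n$ is a sequence of letters
$1,\dots,n$ in which every letter occurs, adjacent letters differ, and
there is no subword $ijij$.

By the last condition, a word is uniquely a concatenation of \emph{blocks}
\[
i\,u_1\,i\,u_2\cdots i\,u_p\,i,\qquad p\ge0,
\]
with disjoint alphabets, where $u_1,\dots,u_p$ are words in disjoint
alphabets not containing $i$. Read a concatenation as a cup product and a
block as the brace $f_i\{u_1,\dots,u_p\}$. A word of length $n+m$ then
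defines, up to sign, an element of $\Br(n)$ of degree $m$. For example,
$12314$ is $f_1\{f_2\cdot f_3\}\cdot f_4$. Words without repeated letters
are taken with the plus sign, and the other signs are fixed arbitrarily.

The following description of $\Br$ is known \cite{ms1,ms2,bf}. To
\emph{reduce} a sequence is to merge adjacent equal letters.

\begin{prop}\label{words}
\begin{enumerate}
\item The words of arity $n$ form a basis of $\Br(n)$.
\item $\del u$ is the signed sum of the words obtained from $u$ by deleting
one occurrence of a repeated letter.
\item $u\circ_a v$ is a signed sum of words $w$ with the following
property. Keeping only the letters of $v$ in $w$ and reducing gives $v$;
replacing all the letters of $v$ in $w$ by $a$ and reducing gives $u$.
\end{enumerate}
\end{prop}

\begin{proof}
The $p+1$ terms of \eqref{i3} are the deletions of the $p+1$ occurrences of
$i$ from its block. This gives (2).

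The composite $u\circ_a v$ replaces the block $a\,u_1\,a\cdots u_p\,a$ of
$u$ by $v\{u_1,\dots,u_p\}$. By \eqref{i1}, \eqref{i2}, and induction on
the length of $v$, the latter is a signed sum of words obtained from $v$ by
expanding some entries $j$ into $j\,u_s\,j\cdots u_t\,j$, so that
$u_1,\dots,u_p$ are used once each and in order. This gives (3) and shows
that the words span $\Br$.

Finally, let $A$ be the free associative algebra with $n$ additional
$n$-linear operations $f_1,\dots,f_n$ on generators $a_1,a_2,\dots$. Then
$u(f_1,\dots,f_n)(a_1,a_2,\dots)$ is a nonempty signed sum of distinct
monomials, and $u$ can be read off from each of them. Hence the words are
linearly independent.
\end{proof}

Let $\eps:\Br(n)\to k$ send the words of degree zero to $1$ and the others
to $0$. It respects compositions and permutations, and it is a chain map
because $\del(121)=\pm(12-21)$.

\section{The operad $E$}\label{s:E}

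\subsection{Compatible words and configurations}

Consider disjoint closed disks with centers $z_i=x_i+\ii y_i$ and radii
$r_i$. Disk $i$ is \emph{below} disk $j$ if $y_i+r_i<y_j-r_j$. If neither
disk is below the other, then $x_i\ne x_j$, and we say that $i$ is
\emph{left of} $j$ if $x_i<x_j$. Thus ``left of'' applies only to disks
that are met by a common horizontal line. Every such line, run from left to
right, meets the left disk first, because the two disks are separated by a
line perpendicular to $z_j-z_i$.

\begin{df}
A word $u$ and a configuration $c$ are \emph{compatible} if
\begin{itemize}
\item[(a)] for every subword $iji$ of $u$, disk $i$ is below disk $j$;
\item[(b)] for every subword $ij$ of $u$, disk $j$ is not left of disk $i$.
\end{itemize}
Let $U_u\subset D(n)$ be the set of configurations compatible with $u$, and
let $\Br_c\subset\Br(n)$ be the span of the words compatible with $c$. Put
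\[
E(n)=\bigoplus_u u\otimes C_\bullet(U_u)\ \subset\
\Br(n)\otimes C_\bullet(D(n)).
\]
\end{df}

For example, $U_{12}$ and $U_{21}$ cover $D(2)\simeq S^1$, their
intersection is $U_{121}\sqcup U_{212}$, and $E(2)$ is the Mayer--Vietoris
complex of this cover.

\begin{prop}
Each $\Br_c$ is a subcomplex of $\Br(n)$, and $E$ is a DG suboperad of the
aritywise tensor product $\Br\otimes C_\bullet(D)$.
\end{prop}

\begin{proof}
Deleting a letter creates no new subwords, so $U_u\subset U_v$ whenever $v$
occurs in $\del u$. Hence $\Br_c$ and $E(n)$ are subcomplexes. The
definition is invariant under relabeling. It remains to see that
$U_u\circ_a U_v\subset U_w$ for every $w$ as in
Proposition~\ref{words}(3).

We check (a) and (b) for one pair of letters of $w$ at a time. If both come
from $u$, or both from $v$, then their subwords $ij$, $iji$ and the
relative position of their disks are inherited. Let $i$ come from $u$ and
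$j$ from $v$, so that disk $j$ lies inside disk $a$. A subword $iji$ or
$jij$ of $w$ gives a subword $iai$ or $aia$ of $u$, and (a) follows. If $i$
is left of $j$, then $i$ is left of $a$; so $u$ has no subword $ai$, and
$w$ has no subword $ji$. The case where $j$ is left of $i$ is symmetric.
This proves (b).
\end{proof}

\subsection{The configurations compatible with a word}

\begin{prop}\label{contractible}
Each $U_u$ is open and contractible.
\end{prop}

\begin{proof}
We may assume $n\ge2$. The set $U_u\subset\nr^{3n}$ is defined by the open
conditions $0<r_i<1-|z_i|$, $r_i+r_j<|z_i-z_j|$, and
\begin{align*}
&r_i+r_j<y_j-y_i &&\text{for each subword $iji$},\\
&x_i<x_j\ \text{ or }\ r_i+r_j<|y_i-y_j| &&\text{for each subword $ij$}.
\end{align*}
If a coordinate projection of an open subset of Euclidean space has convex
fibers, it is a homotopy equivalence onto its image: a partition of unity
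provides a section, and the fibers contract linearly to it. We use this
twice.

For fixed centers, the conditions on the radii are convex. They can be
satisfied exactly when the centers satisfy $|z_i|<1$ and the two displayed
conditions with all radii equal to zero.

For fixed $y_1,\dots,y_n$, these conditions on the centers are convex in
$x_1,\dots,x_n$. They can be satisfied exactly when $|y_i|<1$ for all $i$
and $y_i<y_j$ for each subword $iji$. Indeed, take small $x_i$ increasing
in the order in which the letters first occur in $u$. If $ij$ is a subword
and $y_i=y_j$, then $jij$ is not a subword, so $i$ occurs first and
$x_i<x_j$.

The resulting set of points $(y_1,\dots,y_n)$ is convex. It is nonempty,
since the $y_i$ may also be taken to increase in the order of first
occurrence.
\end{proof}

\subsection{The words compatible with a configuration}

\begin{prop}\label{acyclic}
For every family $c$ of $n\ge1$ disjoint closed disks in the plane,
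$\eps:\Br_c\to k$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Choose a disk $j$
whose lowest point is as high as possible, and let $\ell$ be the horizontal
line through that point. A disk that misses $\ell$ is below $j$. A disk
that meets $\ell$ is below no disk. So, by (a) and (b), the letters of the
disks meeting $\ell$ occur once each in any compatible word, in the order
in which $\ell$ meets them. Let $a$ and $b$ be the left and right neighbors
of $j$ along $\ell$, where they exist.

Let $c'$ be $c$ without the disk $j$. Erasing $j$ from a word $u$
compatible with $c$ and reducing gives a word $v$ compatible with $c'$; we
say that $u$ lies over $v$. Conversely, write any word compatible with $c'$
as
\[
v=\cdots a\;i_1\,i_2\cdots i_m\;b\cdots,\qquad m\ge0,
\]
where the string $i_1\cdots i_m$ extends to the beginning of $v$ if there
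is no $a$, and to the end if there is no $b$. The disks $i_s$ miss $\ell$,
so they are below $j$. Conditions (a) and (b) for the pairs containing $j$
say just that $j$ occurs once, after $a$ and before $b$. Hence the
compatible words over $v$ are
\begin{itemize}
\item $u_0,\dots,u_m$, where $u_s$ has $j$ inserted after the first $s$
letters of the string;
\item $w_1,\dots,w_m$, where $w_s$ has the entry $i_s$ replaced by
$i_s\,j\,i_s$.
\end{itemize}
By Proposition~\ref{words}(2), modulo words lying over words shorter than
$v$,
\begin{equation}\label{interval}
\del u_s=0,\qquad \del w_s=\pm u_{s-1}\pm u_s .
\end{equation}

Define $\phi:\Br_{c'}\to\Br_c$ by substituting the cup product $aj$ for the
input $a$ or, if there is no $a$, by cup multiplication by $j$ on the left.
This is operad composition with a cycle, so it is a chain map. It satisfies
$\eps\phi=\eps$ and $\phi(v)=\pm u_0$; in particular it is injective.
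Filter its cokernel by the length of $v$. The graded pieces are sums of
complexes \eqref{interval} with $u_0$ set equal to zero, and these are
acyclic. Thus $\phi$ is a quasi-isomorphism, and the induction is complete.
\end{proof}

\subsection{Relation between the brace operad and the little disks operad}

\begin{thm}\label{main}
The projections
\[
C_\bullet(D)\xleftarrow{\ \eps\otimes1\ }E\xrightarrow{\ 1\otimes\eps\ }\Br
\]
are quasi-isomorphisms of DG operads, and the second one is surjective.
\end{thm}

\begin{proof}
Both are morphisms of operads. For the second one, filter by the length of
words. On the graded pieces it is the sum of the maps
$\eps:C_\bullet(U_u)\to k$, which are surjective quasi-isomorphisms by
Proposition~\ref{contractible}.

For the first one, fix $n$ and let $X_m\subset D(n)$ be the open set of
configurations compatible with at least $m$ words. These sets decrease from
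$X_0=D(n)$ to $\emptyset$ in finitely many steps. So it suffices to prove
that each map
\begin{equation}\label{layer}
\bigoplus_u u\otimes C_\bullet(U_u\cap X_m,\,U_u\cap X_{m+1})
\longrightarrow C_\bullet(X_m,X_{m+1})
\end{equation}
is a quasi-isomorphism. The intersections of the $U_u$ over sets of $m$
words form an open cover of $X_m$. By the theorem on small simplices, we
may keep on both sides of \eqref{layer} only the simplices that lie in a
member of this cover.

Let $\sigma$ be such a simplex, nondegenerate and not contained in
$X_{m+1}$. It passes through a configuration $c(\sigma)$ compatible with
exactly $m$ words. Since $\sigma$ lies in $U_u$ for at least $m$ words $u$,
it lies in $U_u$ if and only if $c(\sigma)$ does. Therefore, when both
sides are filtered by the dimension of simplices, the associated graded map
is
\[
\bigoplus_\sigma\Br_{c(\sigma)}\otimes\sigma
\xrightarrow{\ \eps\otimes1\ }\bigoplus_\sigma k\sigma .
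\]
It is a quasi-isomorphism by Proposition~\ref{acyclic}.
\end{proof}

\begin{crl}\label{deligne}
Deligne's Conjecture holds over every commutative ring: $E$ acts naturally
on the Hochschild complex, and the induced action of $H_\bullet(D(2))$ on
cohomology consists of Gerstenhaber's product and bracket.
\end{crl}

\begin{proof}
The operad $E$ acts through $\Br$. Over $\nz$, the class of a point of
$D(2)$ corresponds to the cup product $12$. The suitably oriented circle
corresponds to the generator $121\pm212$ of $H_1(\Br(2))$, which is the
bracket.
\end{proof}

\section{Formality}\label{s:formal}

We work over $\nc$ until the last step of this section.

\subsection{The Koszul complex}

By Arnold's theorem \cite{arnold}, the algebra generated by the forms
$\omega_{ij}=d\log(z_i-z_j)$ maps isomorphically onto $H^\bullet(D(I))$,
and its dimension is $|I|!$. This algebra is Koszul \cite{kohno,sy}. Its
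quadratic dual has generators $t_{ij}=t_{ji}$ of weight one and relations
$[t_{ij},t_{lm}]=[t_{ij},t_{il}+t_{jl}]=0$ for distinct indices. The
relations say that
\[
\Omega_I=\sum_{\{i,j\}\subset I}t_{ij}\,\omega_{ij}
\]
satisfies $\Omega_I\wedge\Omega_I=0$. Let $R(I)$ be the completion of the
quadratic dual with respect to weight. The Koszul property means that
$R(I)\otimes e_2(I)$, with the differential
\begin{equation}\label{koszul}
\delta(f\otimes h)=-\sum_{\{i,j\}}f\,t_{ij}\otimes(\omega_{ij}\cap h),
\end{equation}
is a resolution of $\nc$.

For $a\in I$, put $N=(I\setminus a)\sqcup J$, and let $\pi:N\to I$ collapse
$J$ to $a$. The formulas
\[
\alpha(t_{ij})=\sum_{\pi l=i,\ \pi m=j}t_{lm},\qquad \beta(t_{lm})=t_{lm}
\]
define homomorphisms $\alpha:R(I)\to R(N)$ and $\beta:R(J)\to R(N)$ with
commuting images, and $f\circ_a g=\alpha(f)\beta(g)$ makes $R$ an operad.

Let $c\in D(I)$ and $c'\in D(J)$ have centers $z_i$ and $z'_l$, and let $r$
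be the radius of the disk $a$. The centers of $c\circ_a c'$ are the $z_i$,
$i\ne a$, and the $z_a+rz'_l$. Therefore
\begin{equation}\label{pullback}
\circ_a^*\,\Omega_N=\sum_{\{l,m\}\subset J}t_{lm}\,d\log r+\eta,\qquad
\eta|_{r=0}=\alpha(\Omega_I)+\beta(\Omega_J),
\end{equation}
where the closed form $\eta$ is real analytic for $r\ge0$. In particular,
$\circ_a^*\,\Omega_N$ is cohomologous to
$\alpha(\Omega_I)+\beta(\Omega_J)$.

\subsection{Operad properties of the Knizhnik--Zamolodchikov equation}

Since $d\Omega_I=\Omega_I\wedge\Omega_I=0$, the $R(I)$-valued solutions of
\[
d\Phi=\Omega_I\Phi
\]
form a local system $L$ on $D(I)$. Evaluation at $c$ identifies the stalk
$L_c$ with $R(I)$ as a right $R(I)$-module. The weight zero part $\Phi_0$
of a solution is a constant.

\begin{prop}\label{KZ}
There are bilinear maps $\circ_a:L_c\times L_{c'}\to L_{c\circ_a c'}$,
locally constant in $(c,c')$, which satisfy the operad axioms and the
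identities
\[
(\Phi f)\circ_a(\Psi g)=(\Phi\circ_a\Psi)(f\circ_a g),\qquad
(\Phi\circ_a\Psi)_0=\Phi_0\Psi_0
\]
for all $f\in R(I)$ and $g\in R(J)$.
\end{prop}

\begin{proof}
In arity one, $L=\nc$, and we declare $1$ to be the unit. Assume from now
on that all arities are at least two.

1. Call a function of $r>0$ and some parameters \emph{logarithmic} if, near
$r=0$ and locally in the parameters, it is a polynomial in $\log r$ whose
coefficients are real analytic at $r=0$. The coefficients are unique.
Setting $r=0$ and $\log r=0$ defines the \emph{constant term} $\ct_r$, a
ring homomorphism that commutes with differentiation in the parameters.
Termwise integration shows that $f\mapsto\int_{r_1}^r f\,dr/r$ preserves
logarithmic functions, for small fixed $r_1>0$. The same definitions and
facts apply to two variables $r,s$, with polynomials in $\log r$ and
$\log s$.

2. Pull a solution $\Theta\in L_{c\circ_a c'}$ back to $D(I)\times D(J)$
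and continue it as $r$ decreases to zero, regarding the centers of $c$ and
$c'$ as parameters. By \eqref{pullback}, $r\,\del_r$ of each weight
component of $\Theta$ is an analytic multiple of the preceding component.
By induction, all the components are logarithmic. Taking constant terms in
the equations for the parameters gives
\[
d(\ct_r\Theta)=\bigl(\alpha(\Omega_I)+\beta(\Omega_J)\bigr)\ct_r\Theta .
\]
The map $\ct_r$ from $L_{c\circ_a c'}$ to the germs of solutions of this
equation is a homomorphism of free right $R(N)$-modules of rank one. It
preserves the weight zero part, so it is bijective. The function
$\alpha(\Phi)\beta(\Psi)$ solves the same equation, because the images of
$\alpha$ and $\beta$ commute. We can thus define $\Phi\circ_a\Psi$ by
\begin{equation}\label{compose}
\ct_r(\Phi\circ_a\Psi)=\alpha(\Phi)\beta(\Psi).
\end{equation}
Local constancy, equivariance, and the two identities are immediate.

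3. For associativity, insert $c'$ into the disk $a$ of $c$, and insert
$c''$ into another disk $b$, belonging to $c$ or to $c'$. Let $r$ and $s$
be the radii of $a$ and $b$ before any insertion. Fix the centers of
$c,c',c''$ and let $r$ and $s$ decrease. Each difference of two centers of
the triple composite is a monomial in $r,s$ times a polynomial that does
not vanish at $r=s=0$. As in step 2, integrating first in $r$ and then in
$s$ shows that every solution at the triple composite is logarithmic in
$(r,s)$, and that setting $r$, $s$, $\log r$, $\log s$ equal to zero is a
bijection $\ct_{r,s}$ from the stalk to $R(N')$, where $N'$ is the set of
all labels.

Each of the two ways of composing $\Phi,\Psi,\Xi$ is undone by taking two
successive constant terms. These are $\ct_r$ and $\ct_s$ in some order,
except for $(\Phi\circ_a\Psi)\circ_b\Xi$ with $b$ a disk of $c'$. In that
case the disk $b$ has radius $rs$ in $c\circ_a c'$, so one first sets $s=0$
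and $\log s=-\log r$, and then $r=0$ and $\log r=0$. In every case the
total effect is $\ct_{r,s}$. Applying \eqref{compose} twice, we see that
$\ct_{r,s}$ takes each composite of $\Phi,\Psi,\Xi$ to the corresponding
composite of $\Phi(c),\Psi(c'),\Xi(c'')$ in $R$. The latter two are equal,
since $R$ is an operad, and hence so are the former.
\end{proof}

\subsection{Relation between the little disks operad and $e_2$}

\begin{thm}[Tamarkin, Kontsevich]\label{formal}
Over any field of characteristic zero, $C_\bullet(D)$ is quasi-isomorphic
to $e_2$.
\end{thm}

\begin{proof}
Formula \eqref{koszul} makes $L\otimes e_2(n)$ a local system of complexes
on $D(n)$. Let
\[
F(n)=C_\bullet\bigl(D(n);\,L\otimes e_2(n)\bigr)
\]
be the total complex of chains with these coefficients. It is spanned by
the elements $\sigma\otimes\Phi\otimes h$, where $\Phi$ is a section of $L$
along the simplex $\sigma$. Compose such elements factor by factor, using
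the shuffle product, Proposition~\ref{KZ}, and the composition in $e_2$.
The differential $\delta$ is a derivation of this composition, by the first
identity of Proposition~\ref{KZ} and because $\circ_a^*\,\Omega_N$ is
cohomologous to $\alpha(\Omega_I)+\beta(\Omega_J)$. So $F$ is a DG operad,
and we have morphisms
\[
C_\bullet(D)\longleftarrow F\longrightarrow e_2
\]
that send $\sigma\otimes\Phi\otimes h$ to $\Phi_0\,\eps(h)\,\sigma$ and to
$\Phi_0\,\eps(\sigma)\,h$, respectively. The first is a quasi-isomorphism,
since every stalk of the coefficient system is a resolution of $\nc$.

The diagram thus induces an endomorphism of the operad $e_2$, which we
claim is the identity. By Theorem~\ref{cohen}, it is enough to check this
in arity two, and it is clear for the class $[c]$ of a point. Let $\gamma$
be a loop at $c\in D(2)$ along which $z_1-z_2$ turns once counterclockwise.
Put $t=t_{12}$, and let $\Phi$ be a branch of $(z_1-z_2)^t$ at $c$. Along
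$\gamma$ it continues to $\Phi e^{2\pi\ii t}$. Since
$\omega_{12}\cap[\gamma]=2\pi\ii\,[c]$, the chain
\[
\gamma\otimes\Phi\otimes[c]
+c\otimes\Phi\,\frac{e^{2\pi\ii t}-1}{2\pi\ii t}\otimes[\gamma]
\]
is a cycle. Its two images are $\gamma$ and $[\gamma]$. This proves the
claim, and with it the theorem over $\nc$.

A DG operad over $\nq$ whose homology has finite type and equals $\nq$ in
arity one is formal if it becomes formal over some extension field
\cite[Theorem~6.2.1]{gnpr}. So the theorem holds over $\nq$, and hence over
any field of characteristic zero.
\end{proof}

\section{The $B_\infty$-operad}\label{s:B}

\subsection{Free $B_\infty$-algebras}

Write $T^cW$ for the tensor coalgebra on a graded vector space $W$, with
the deconcatenation coproduct $\Delta$, and $\bar\Delta$ for the reduced
coproduct. The primitive elements of $T^cW$ are those of $W$.

\begin{df}[see \cite{gj,v}]
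A \emph{$B_\infty$-algebra} is a graded vector space $W[-1]$ together with
a product and a differential that make $T^cW$ a DG bialgebra whose unit is
the empty tensor. A morphism is a linear map $f$ for which $T^cf$ is a
morphism of DG bialgebras.
\end{df}

The differential and the product are determined by their components
$M_p:W^{\otimes p}\to W$ and
$M_{p,q}:W^{\otimes p}\otimes W^{\otimes q}\to W$. With $M_1$ as the
differential, $B_\infty$-algebras are the algebras over a DG operad
$B_\infty$, generated by the $M_p$ for $p\ge2$ and the $M_{p,q}$ for
$p,q\ge1$.

\begin{prop}\label{free}
Let $W[-1]$ be the free $B_\infty$-algebra on a graded vector space $V$
with zero differential. Let $Q_1$ be the free associative algebra on
$V[1]$, with primitive generators and zero differential. Then the natural
morphism of DG bialgebras $Q_1\to T^cW$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
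1. We construct $W=\bigoplus_{m\ge1}W_m$ one weight at a time, starting
from $W_1=V[1]$. Suppose that we have $W_1,\dots,W_{m-1}$ and a
weight-graded DG bialgebra $Q_{m-1}$ which, in weights less than $m$, is
identified as a coalgebra with $T^c(W_1\oplus\dots\oplus W_{m-1})$. Let
$Y_m$ be the weight $m$ part of this tensor coalgebra.

Form a DG algebra $Q_m$ by freely adjoining to $Q_{m-1}$ the acyclic
complex $Y_m\oplus dY_m$, where $dY_m$ is a shifted copy of $Y_m$.
Deconcatenation on $Y_m$ and the coproduct of $Q_{m-1}$ extend uniquely to
a morphism of DG algebras $\Delta:Q_m\to Q_m\otimes Q_m$. It is
coassociative and counital, because it is so on $Q_{m-1}$ and $Y_m$.
Nothing has changed in weights less than $m$. Let $W_m$ be the space of
primitive elements of weight $m$ in $Q_m$.

To continue the induction we must show that the weight $m$ part of $Q_m$ is
$W_m\oplus Y_m$. Let $x$ have weight $m$, and regard the component of
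$\bar\Delta x$ in $W^{\otimes p}\otimes W^{\otimes q}$, for $p,q\ge1$, as
an element $x_{p,q}$ of $W^{\otimes(p+q)}$. Coassociativity says that
$x_{p+q,s}=x_{p,q+s}$, so $x_{p,q}$ depends only on $p+q$. Hence
$\bar\Delta x=\bar\Delta y$ for a unique $y\in Y_m$, as required.

The union $Q$ of the $Q_m$ is a DG bialgebra with underlying coalgebra
$T^cW$. As a DG algebra, it is the tensor algebra on the direct sum of
$W_1$ and an acyclic complex. Thus $Q_1\to Q$ is a quasi-isomorphism.

2. It remains to check that the $B_\infty$-algebra $W[-1]$ just constructed
is free. Let $W'[-1]$ be a $B_\infty$-algebra and $f:W_1\to W'$ a chain
map. It extends uniquely to a morphism of DG bialgebras $Q_1\to T^cW'$.
Suppose that $f$ is defined in weights less than $m$, and that we have a
morphism of DG bialgebras $Q_{m-1}\to T^cW'$ equal to $T^cf$ in these
weights. There is a unique extension to a morphism of DG algebras on $Q_m$
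that equals $T^cf$ on $Y_m$. It respects $\Delta$, since it does so on
$Q_{m-1}$ and $Y_m$. Hence it maps $W_m$ into the space $W'$ of primitive
elements, which defines $f$ on $W_m$. Every step is forced, so $f$ extends
uniquely to a morphism of $B_\infty$-algebras.
\end{proof}

\subsection{Relation between the $B_\infty$-operad and the brace operad}

Identities \eqref{i1}--\eqref{i3} and the DG algebra axioms say that the
Hochschild complex is a $B_\infty$-algebra, with $M_2$ the cup product,
$M_{1,q}$ the braces, and the other generators zero \cite{gj}. This defines
a surjection $B_\infty\to\Br$.

\begin{thm}\label{Binf}
The surjection $B_\infty\to\Br$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
The space $B_\infty(2)$ is spanned by $M_2$, $M_{1,1}$, and their
transposes, which go to the four basis words of $\Br(2)$, up to sign. So
the map is an isomorphism in arity two. By Theorems~\ref{main} and
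\ref{cohen}, $H_\bullet(\Br)=e_2$ is generated in arity two, and therefore
the map is surjective on homology. It suffices to prove that
$\dim H_\bullet(B_\infty(n))=n!$.

In Proposition~\ref{free}, let $V$ have a basis of $n$ elements of degree
zero. Then $B_\infty(n)$ is the part of $W[-1]$ that is multilinear in
these elements. Write $\Cob Q=\bigoplus_{p\ge1}(\bar Q[-1])^{\otimes p}$
for the reduced cobar construction. The maps
\[
W[-1]\longrightarrow\Cob(T^cW)\longleftarrow\Cob Q_1
\]
preserve the multidegree, and both are quasi-isomorphisms. For the first,
filter by the total number $m$ of factors $W$. Up to a shift, the $m$th
graded piece is $W^{\otimes m}$ tensored with $m-1$ copies of the acyclic
complex $k\to k$, one for each gap between factors. For the second, filter
by $p$ and use Proposition~\ref{free}. Both filtrations are finite in each
weight.

Now $Q_1$ is the enveloping algebra of the free graded Lie algebra
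$\mathfrak l$ on $V[1]$. By the Poincar\'e--Birkhoff--Witt theorem, it is
the symmetric coalgebra on $\mathfrak l$, so the homology of $\Cob Q_1$ is
$\bigoplus_{p\ge1}S^p(\mathfrak l[-1])$. The part of $\mathfrak l$ that is
multilinear in $m$ given generators has dimension $(m-1)!$. Consequently
\[
\dim H_\bullet(B_\infty(n))=\sum_{\{I_1,\dots,I_p\}}\ \prod_{s=1}^p(|I_s|-1)!
=n!,
\]
where the sum runs over the partitions of $\{1,\dots,n\}$ and counts
permutations by their cycles.
\end{proof}

\section{Action on the Hochschild complex}

We can now assemble the version of Deligne's Conjecture stated in
\cite[Theorem~2.1 and Corollary~3.2]{v}.

\begin{crl}\label{final}
Over a field of characteristic zero, there is a DG operad $\EE$ with the
following properties.
\begin{enumerate}
\item It is free as an operad of graded vector spaces.
\item It has a quasi-isomorphism to $C_\bullet(D)$, and it is
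quasi-isomorphic to its homology $e_2$.
\item It has a surjective morphism onto $B_\infty$, which is moreover a
quasi-isomorphism.
\item Through this morphism it acts naturally on the Hochschild complex of
every associative algebra, and it induces Gerstenhaber's structure on
Hochschild cohomology.
\end{enumerate}
\end{crl}

\begin{proof}
The maps $E\to\Br$ and $B_\infty\to\Br$ are surjective and have acyclic
kernels, by Theorems~\ref{main} and \ref{Binf}. Hence the fiber product
$P=E\times_{\Br}B_\infty$ projects onto both $E$ and $B_\infty$ by
surjective quasi-isomorphisms. By Theorem~\ref{main},
Corollary~\ref{deligne}, and Theorem~\ref{formal}, the operad $P$ has
properties (2)--(4). To get (1) as well, let $\EE$ be the cobar
construction of the bar construction of $P$. It is free as a graded operad
and, since $P(1)=k$, the counit $\EE\to P$ is a surjective
quasi-isomorphism \cite[Section~6.6]{lv}.
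\end{proof}

\begin{rem}
Since $B_\infty$ is quasi-isomorphic to $e_2$, its minimal model is the
minimal model $G_\infty$ of $e_2$. This gives a quasi-isomorphism
$G_\infty\to B_\infty$, and so a natural $G_\infty$-algebra structure on
the Hochschild complex as in \cite{t1}, without quantization of Lie
bialgebras.
\end{rem}

\begin{rem}\label{model}
In \cite{v} the role of $\EE$ is played by the first term $\oE$ of the
spectral sequence of a filtration $\overline F^\bullet$ of the compactified
configuration spaces. We do not claim that $\EE$ is isomorphic to $\oE$.
Indeed, with the filtration exactly as printed in
\cite[Section~1.2.2]{v}, the operad $\oE$ does not have property (1). In
arity $n$, the set $\overline F^n$ contains the whole interior of the
manifold with corners, so a collar shows that
$H_\bullet(\overline F^p,\overline F^{p-1})=0$ for $p>n$. In arity three,
$H_3(\overline F^3,\overline F^2)\ne0$. A composite of two of its elements
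has arity five and filtration six, so it vanishes, which cannot happen in a
free operad. This is why Corollary~\ref{final} specifies the operad by the
properties required of it.
\end{rem}

\end{document}
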